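\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lr}{\leftrightharpoons}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\wt}{wt}

\title{Simpler Roundtrip Spanners, Emulators, and\\ Directed Girth Approximation via Detours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harbuzova, Jin, Vassilevska Williams and Xu [SODA'24] proved three theorems about directed graphs with $n$ vertices, $m$ edges and non-negative weights. We give short, self-contained proofs of all three, with the same bounds.
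\begin{itemize}
\item \textbf{Spanners:} a $3$-roundtrip spanner with $O(n^{3/2})$ edges, in $\tO(m\sqrt n)$ time.
\item \textbf{Emulators:} for $k\ge3$, a $(2k-1)$-roundtrip emulator with $O(kn^{1+1/k})$ edges, in $O(kn^2\log n)$ time.
\item \textbf{Girth:} a $4$-approximation of the girth, in $\tO(mn^{1/3})$ time.
\end{itemize}
The main simplification is in the girth theorem, by far the hardest of the three. We prune each search by comparing the cost of a detour with the length of the best cycle found so far. The structural lemmas, distance underestimates and case analysis of the original proof are then replaced by one identity and one triangle inequality. A single sampling lemma gives all the size bounds in the three proofs.
\end{abstract}

\section{Introduction}

The \emph{roundtrip distance} $d(u\lr v)=d(u,v)+d(v,u)$ of Cowen and Wagner~\cite{CW04} is the length of a shortest closed walk through $u$ and $v$. Unlike one-way distances, roundtrip distances can be approximated by sparse subgraphs~\cite{RTZ08}. Their minimum over $u\ne v$ is the \emph{girth}, and fast algorithms for the two problems have developed together.

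Chechik, Liu, Rotem and Sidford~\cite{CLRS20} approximated the girth within a factor $3$ in $\tO(m\sqrt n)$ time. Dalirrooyfard and Vassilevska Williams~\cite{DV20} lowered the factor to $2+\varepsilon$, and obtained $4+\varepsilon$ in $\tO(mn^{\sqrt2-1})$ time. Chechik and Lifshitz~\cite{CL21} reached the factor $2$ using a rule by which sampled vertices \emph{eliminate} other vertices from a search. Harbuzova, Jin, Vassilevska Williams and Xu~\cite{HJVX24} built on this rule to prove the three theorems below.

The rule remains in use, for example in recent algorithms for all-pairs roundtrip distances~\cite{CL26a}. For $k\ge4$, the stretch and size of Theorem~\ref{thm:emulator} can now be attained by a spanner, in the larger time $\tO(\min\{mn,n^{5/2}\})$~\cite{CL26b}. For Theorem~\ref{thm:girth} we know of no proof other than the original. That proof applies elimination twice, and the second application, where only some distances are known, needs a good deal of machinery.
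\begin{center}
\emph{Question: Can the second round of elimination be made as simple as the first?}
\end{center}

\subsection{Our Results}

We show that it can, and we reprove all three theorems of~\cite{HJVX24} with the same tools. The input is a directed graph with $n$ vertices, $m$ edges and non-negative real weights. The algorithms are Las Vegas: the output is always correct and the running times are expected.

\begin{theorem}\label{thm:spanner}
A $3$-roundtrip spanner with $O(n^{3/2})$ edges can be computed in $\tO(m\sqrt n)$ time.
\end{theorem}

\begin{theorem}\label{thm:emulator}
For every integer $k\ge3$, a $(2k-1)$-roundtrip emulator with $O(kn^{1+1/k})$ edges can be computed in $O(kn^2\log n)$ time.
\end{theorem}

\begin{theorem}\label{thm:girth}
A number $\gamma$ with $g\le\gamma\le4g$, where $g$ is the girth, can be computed in $\tO(mn^{1/3})$ time.
\end{theorem}

Our main contribution is the proof of Theorem~\ref{thm:girth}, which Table~\ref{tab:compare} compares with the original. For Theorems~\ref{thm:spanner} and~\ref{thm:emulator} the gain is smaller. There we keep the stretch arguments of~\cite{HJVX24}, in shortened form, and remove the geometric sampling schedule and the emulator's pivots.

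\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{3.3cm}|p{6.2cm}|p{5.2cm}|}
\hline
 & \textbf{\cite[Section 6]{HJVX24}} & \textbf{Section~\ref{sec:girth}}\\ \hline
Distances for a sample & both directions & one direction\\ \hline
An unknown distance & filtering lemma in one direction, underestimate in the other & implies that the test fails\\ \hline
Approximation ratio & four cases, each with its own argument & the shortest cycle is not pruned while $\gamma>4g$\\ \hline
Choosing eliminators & two subroutines working in batches & keep a sample if it passes the test\\ \hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:girth}.}\label{tab:compare}
\end{table}

\subsection{Paper organization}

Section~\ref{sec:prelim} proves our two tools, and Section~\ref{sec:overview} explains what we take from earlier work and what we change. Sections~\ref{sec:spanner}, \ref{sec:emulator} and~\ref{sec:girth} prove the three theorems. Section~\ref{sec:girth} depends only on Section~\ref{sec:prelim}.

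\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be the input graph, $\wt$ its weights and $d=d_G$ its distances. The notation $\tO$ suppresses factors polylogarithmic in $n$. A weighted directed graph $H$ on $V$ is an \emph{$\alpha$-roundtrip emulator} if $d(u\lr v)\le d_H(u\lr v)\le\alpha\, d(u\lr v)$ for all $u,v$. It is an \emph{$\alpha$-roundtrip spanner} if it is also a subgraph of $G$. Let $g(v)$ be the length of a shortest cycle through $v$. Then $g=\min_v g(v)$, and $g(v)\le d(u\lr v)$ for $u\ne v$.

We assume that there are no parallel edges or loops; for the girth, the lightest loop can be compared with the answer at the end. Strongly connected components can be treated separately, so we assume that $G$ is strongly connected and $2\le n\le m$.

It suffices to bound sizes in expectation, since we can repeat a construction until its size is at most twice the bound. Likewise, restarting any run that exceeds twice its expected time bound makes the $\tO$ time bounds hold with high probability.

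\paragraph{Detours.}
The extra cost of visiting $x$ on the way from $a$ to $b$ is
\[
\Delta(a,x,b)=d(a,x)+d(x,b)-d(a,b)\ \ge\ 0 .
\]

\begin{lemma}[Detours]\label{lem:detour}
For all vertices $v,x,y$ and $r,a,b,s$,
\begin{gather}
\Delta(v,x,y)+\Delta(v,y,x)\;=\;d(x\lr y)\;=\;\Delta(x,y,v)+\Delta(y,x,v),\label{eq:swap}\\
\Delta(r,b,s)\;\le\;\Delta(r,a,s)+\Delta(a,b,s).\label{eq:chain}
\end{gather}
\end{lemma}
\begin{proof}
In~\eqref{eq:swap} the distances involving $v$ cancel. In~\eqref{eq:chain} the right side minus the left side is $\Delta(r,a,b)\ge0$.
\end{proof}

\paragraph{Elimination.}
To \emph{draw} a vertex is to choose it uniformly from $V$, independently of earlier choices. Let $s_1,s_2,\dots$ be draws and let $V\supseteq X_0\supseteq X_1\supseteq\cdots$, where $X_t$ is determined by $s_1,\dots,s_t$. We call this an \emph{elimination process} if, for all $s_1,\dots,s_{t-1}$ and all $x,y\in X_{t-1}$ (possibly equal),
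\begin{center}
the outcome $s_t=x$ would give $y\notin X_t$, \quad or \quad the outcome $s_t=y$ would give $x\notin X_t$.
\end{center}
The $t$-th draw is a \emph{hit} if $s_t\in X_{t-1}$.

\begin{lemma}[Elimination]\label{lem:elim}
In an elimination process,
\begin{enumerate}
\item[(i)] $\E|X_t|\le 2n/(t+2)$;
\item[(ii)] the first $q$ draws contain more than $j$ hits with probability at most $qn2^{-j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s_1,\dots,s_{t-1}$ and let $N=|X_{t-1}|$. For at least $N^2/2$ ordered pairs $(x,y)$ from $X_{t-1}$, drawing $x$ removes $y$. So the next draw is a hit with probability $N/n$, and a hit removes at least $N/2$ elements on average.

(i) Put $\mu_t=\E|X_t|$. Since $\E[N^2]\ge\mu_{t-1}^2$, we get $\mu_t\le\mu_{t-1}(1-\mu_{t-1}/(2n))$. Unless $\mu_t=0$, this gives $1/\mu_t\ge1/\mu_{t-1}+1/(2n)$, and hence $1/\mu_t\ge1/n+t/(2n)$.

(ii) Let $h_t$ count the hits among the first $t$ draws. The quantity $2^{h_t}|X_t|$ does not grow on a miss, and does not grow on average on a hit, so its expectation is at most $n$. Just before hit number $j+1$ it is at least $2^j$. Apply Markov's inequality for each $t<q$.
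\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{Previous Work}

In our notation, the rule of~\cite{CL21} lets a sample $s$ eliminate $b$ from the search out of $a$ when
\begin{equation}\label{eq:old}
\Delta(a,b,s)\ \ge\ \tfrac12\, d(b\lr s).
\end{equation}
By~\eqref{eq:swap}, one of any two vertices eliminates the other, so a random survivor eliminates half of the survivors on average. Pruning with $O(\log n)$ samples per vertex by such a halving argument goes back to~\cite{CLRS20}, where distances are compared with a guess for the girth. Lemma~\ref{lem:elim} is this argument applied one draw at a time. Part~(i) is known for a fixed tournament (see, e.g., \cite[Appendix H.3]{BD26}); we need to let the tournament depend on earlier draws.

The girth algorithm of~\cite{HJVX24} runs full searches from about $n^{1/3}$ samples, searches of size $\tO(n^{2/3})$ from about $n^{2/3}$ samples, and searches of size $\tO(n^{1/3})$ from all vertices. A sample of the second kind knows its distances only within a region, and serves only the vertices of a smaller inner region. We keep this plan. The difficulty is that~\eqref{eq:old} involves both $d(b,s)$ and $d(s,b)$, and either may be unknown. The proof in~\cite{HJVX24} handles one by a filtering lemma and the other by an underestimate, and exhibits a short cycle separately for each way in which a vertex can be discarded.

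\subsection{Our Techniques}

We replace the right side of~\eqref{eq:old} by $\gamma/2$ or $\gamma/4$, where $\gamma$ is the length of the best cycle found so far. Then $d(s,b)$ no longer appears. Correctness becomes immediate, because $\Delta(a,b,s)\le d(a\lr b)$. If $d(b,s)$ is unknown, then~\eqref{eq:chain} shows that the detour exceeds the threshold, so the test can still be decided exactly. Finally, the halving argument survives, because drawing $s$ itself pushes the threshold down to at most $\frac12 d(b\lr s)$ for every $b\neq s$.

Two ingredients have older relatives. The quantity $d(a,s)-d(b,s)$ in our tests is the landmark bound of Goldberg and Harrelson~\cite{GH05}. Keeping a sample only if it passes the tests of those kept earlier resembles least-element lists~\cite{Coh97} and pruned landmark labeling~\cite{AIY13}.

\section{3-Roundtrip Spanner}\label{sec:spanner}

\subsection{Algorithm and stretch analysis}

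We use the edge rule of~\cite{CL21,HJVX24}. A vertex $s$ \emph{eliminates} an edge $(x,y)$ if
\begin{equation}\label{eq:edge}
d(x,s)+d(s,y)-\wt(x,y)\ \le\ \wt(x,y)+d(y,s)-d(x,s).
\end{equation}

\begin{lemma}\label{lem:edge}
The following hold in every strongly connected graph.
\begin{enumerate}
\item[(a)] For edges $(x,y)$ and $(x,z)$, possibly equal, $z$ eliminates $(x,y)$ or $y$ eliminates $(x,z)$.
\item[(b)] If $s$ eliminates an edge $(x,y)$ of a closed walk of length $\ell$, then $d(x,s)+d(s,y)\le\wt(x,y)+\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $\wt(x,y)\ge d(x,y)$, inequality~\eqref{eq:edge} holds whenever $\Delta(x,s,y)\le\Delta(x,y,s)$. One of $\Delta(x,z,y)$ and $\Delta(x,y,z)$ is at most the other.
(b) The right side of~\eqref{eq:edge} is at most $\wt(x,y)+d(y,x)\le\ell$.
\end{proof}

Draw $\lceil\sqrt n\,\rceil$ vertices. Let $H$ consist of shortest path trees into and out of each drawn vertex, together with all edges that no drawn vertex eliminates.

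Consider a shortest path from $u$ to $v$. It is part of a closed walk of length $d(u\lr v)$. Either the path lies in $H$, or a drawn vertex $s$ eliminates one of its edges, and then Lemma~\ref{lem:edge}(b) gives $d(u,s)+d(s,v)\le d(u,v)+d(u\lr v)$. In both cases $d_H(u,v)\le d(u,v)+d(u\lr v)$. Adding the same bound for $(v,u)$ gives stretch $3$.

\subsection{Analysis of sparsity and running time}

For each $x$, the heads of the edges out of $x$ not yet eliminated form an elimination process, by Lemma~\ref{lem:edge}(a). By Lemma~\ref{lem:elim}(i), at most $2\sqrt n$ of them remain in expectation. Each draw adds fewer than $2n$ tree edges, and costs two runs of Dijkstra's algorithm and one pass over the edges. This proves Theorem~\ref{thm:spanner}.

\section{$(2k-1)$-Roundtrip Emulator}\label{sec:emulator}

\subsection{Algorithm}

As in~\cite{HJVX24}, we build Thorup--Zwick bunches~\cite{TZ05} while deleting eliminated edges. Let $q_0=0$ and $q_i=\lceil n^{i/k}\rceil$ for $1\le i\le k-1$, and put $q=q_{k-1}\le n$. Step $t$ has \emph{level} $i$ if $q_{i-1}<t\le q_i$. Fix the union $F$ of a spanning in-tree and a spanning out-tree with a common root. We never delete its edges, so the graph stays strongly connected.

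Start with $G_1=G$, and write $d_t$ for distances in $G_t$. For $t=1,\dots,q$:
\begin{enumerate}
\item Draw $s_t$ and run Dijkstra's algorithm into and out of $s_t$ in $G_t$. Put $\delta_t(u)=d_t(u\lr s_t)$.
\item \emph{Link} every $u$ such that $\delta_t(u)<\delta_j(u)$ for all steps $j$ of lower level than $t$. That is, add to $H$ the edges $(u,s_t)$ and $(s_t,u)$ with weights $d_t(u,s_t)$ and $d_t(s_t,u)$.
\item Obtain $G_{t+1}$ by deleting the edges outside $F$ that $s_t$ eliminates in $G_t$.
\end{enumerate}
Finally, add the edges of $G_{q+1}$ to $H$.

\subsection{Analysis of sparsity and running time}

The heads of the remaining edges outside $F$ leaving a given vertex form an elimination process, by Lemma~\ref{lem:edge}(a). Hence $\E|E(G_t)|\le2n+2n^2/(t+1)$. In particular, $G_{q+1}$ has $O(n^{1+1/k})$ edges in expectation. With Fibonacci heaps and a running minimum of $\delta_j(u)$ for each $u$, the steps take expected time $\sum_{t\le q}O(n^2/t+n\log n)=O(n^2\log n)$.

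To count links, fix $u$ and let $X_t=\{z: d_j(u\lr z)<\delta_j(u)\text{ for all }j\le t\}$. This is also an elimination process: $G_t$ is fixed before $s_t$ is drawn, and of two vertices, one with minimum roundtrip distance to $u$ in $G_t$ removes the other. Distances only grow, so a step $t$ of level $i$ links $u$ only if $s_t\in X_{q_{i-1}}$. By Lemma~\ref{lem:elim}(i) this has probability at most $2/(q_{i-1}+2)$. The expected number of links of $u$ is therefore at most $\sum_{i=1}^{k-1}2q_i/(q_{i-1}+2)\le4kn^{1/k}$.

\subsection{Stretch analysis}

Every edge of $H$ has the length of a walk in $G$ between its ends, so $d_H\ge d$. Fix $u\ne v$ and a closed walk $W$ through both of length $\ell=d(u\lr v)$. If $W$ lies in $G_{q+1}$, we are done. Otherwise let $T$ be the first step that deletes an edge of $W$. By Lemma~\ref{lem:edge}(b), $G_T$ has a closed walk of length at most $2\ell$ through $u$, $v$ and $s_T$. Also, $W$ lies in $G_t$ for all $t\le T$. Thus
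\[
\delta_T(u),\ \delta_T(v)\le2\ell,\qquad\text{and}\qquad|\delta_t(u)-\delta_t(v)|\le\ell\quad\text{for all }t\le T.
\]

Start at $t=T$. If step $t$ fails to link some $z\in\{u,v\}$, then some step $j$ of lower level has $\delta_j(z)\le\delta_t(z)$; move to that step and repeat. By induction, after $p\ge1$ moves the smaller of $\delta_t(u),\delta_t(v)$ is at most $(p+1)\ell$ and the larger is at most $(p+2)\ell$. Steps of level $1$ link every vertex, so after $p\le k-2$ moves we reach a step $t$ that links both $u$ and $v$. Then $d_H(u\lr v)\le\delta_t(u)+\delta_t(v)$, which is at most $4\ell$ if $p=0$ and at most $(2p+3)\ell$ otherwise. Since $k\ge3$, both are at most $(2k-1)\ell$. This proves Theorem~\ref{thm:emulator}.

\section{4-Approximation of the Girth}\label{sec:girth}

\subsection{Main Algorithm}

As in~\cite{CLRS20}, we may assume that all degrees are $O(m/n)$. Indeed, replace each vertex by a zero-weight path, attaching its incoming edges to the first part of the path and its outgoing edges to the rest, in groups of $\lceil m/n\rceil$. The new graph is strongly connected and has at most $4n$ vertices, $O(m)$ edges and the same girth.

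\paragraph{Searches.}
An \emph{out-search} from $v$ with \emph{cutoff} $\theta:V\to[-\infty,\infty]$ is Dijkstra's algorithm from $v$, except that a vertex $x\ne v$ accepts only labels smaller than $\theta(x)$. Its \emph{region} is $Z=\{x:d(v,x)<\theta(x)\}$. It returns the minimum of $\mathrm{label}(x)+\wt(x,v)$ over scanned vertices $x$ with $(x,v)\in E$, or $\infty$ if there are none. An \emph{in-search} is the same with the edges reversed.

\begin{observation}\label{obs:search}
An out-search has the following properties, and symmetrically for an in-search.
\begin{enumerate}
\item[(a)] It scans only vertices of $Z\cup\{v\}$, and returns at least $g(v)$.
\item[(b)] If a shortest path from $v$ to $x$ lies in $Z$, it scans $x$ with label $d(v,x)$.
\item[(c)] If $Z$ contains every $x$ with $d(v\lr x)\le g(v)$, it returns $g(v)$.
\end{enumerate}
\end{observation}
\begin{proof}
Labels are lengths of paths from $v$, which gives (a). Part (b) follows by induction along the path. For (c), apply (b) to a shortest cycle through $v$ with its last edge removed.
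\end{proof}

\paragraph{Regions.}
The algorithm keeps an estimate $\gamma$ and two sets of samples $R_1(v),R_2(v)$ for each vertex $v$. Their current values define
\begin{align*}
P_\lambda(b)&=\{a:\ \Delta(r,a,b)<\lambda\text{ for all }r\in R_1(b)\},\\
Q(a)&=\{b:\ a\in P_{\gamma/4}(b),\text{ and }\Delta(a,b,s)<\gamma/4\text{ for all }s\in R_2(a)\}.
\end{align*}
These sets are defined by true distances in $G$ and are not stored. In Algorithm~\ref{alg:girth} the sample sets only grow and $\gamma$ only decreases, so $P_{\gamma/2}(b)$ and $Q(a)$ only shrink.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Approximate-Girth}$(G)$}\label{alg:girth}
$\gamma\gets\infty$, and $R_1(v),R_2(v)\gets\varnothing$ for all $v\in V$\;
\tcp{Phase I}
\For{$t\gets1,\dots,\lceil n^{1/3}\rceil$}{
  Draw $r$\;
  $c\gets$ out-search from $r$ with region $V$; store the labels\;
  Add $r$ to $R_1(b)$ for every $b\in V$ with $r\in P_{\gamma/2}(b)$\label{line:one}\;
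  $\gamma\gets\min\{\gamma,c\}$\;
}
\tcp{Phase II}
\For{$t\gets1,\dots,\lceil n^{2/3}\rceil$}{
  Draw $s$\;
  $c\gets$ in-search from $s$ with region $P_{\gamma/2}(s)$; store the labels\;
  Add $s$ to $R_2(a)$ for every scanned $a$ with $s\in Q(a)$\label{line:two}\;
  $\gamma\gets\min\{\gamma,c\}$\;
}
\tcp{Phase III}
\For{$a\in V$}{
  $c\gets$ out-search from $a$ with region $Q(a)$\;
  $\gamma\gets\min\{\gamma,c\}$\;
}
\Return{$\gamma$}
\end{algorithm}

\subsection{Implementation and correctness}

We first show that the stored labels suffice to run the algorithm as written. By~\eqref{eq:chain},
\begin{equation}\label{eq:grow}
a\in P_\lambda(s)\ \text{ and }\ \Delta(a,b,s)\le\mu\qquad\Longrightarrow\qquad b\in P_{\lambda+\mu}(s).
\end{equation}

\begin{lemma}[Implementation]\label{lem:implement}
The search from $s$ in Phase II scans all of $P_{\gamma/2}(s)$, and all stored labels are true distances. If all sample sets have size at most $L$, then each region has a cutoff that can be evaluated at a vertex in $\tO(L)$ time, and each test in lines~\ref{line:one} and~\ref{line:two} takes $\tO(L)$ time.
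\end{lemma}
\begin{proof}
We keep the stored labels in a balanced search tree. Phase I stores all distances out of its samples. The condition $a\in P_\lambda(b)$ reads
\begin{equation}\label{eq:cutone}
d(a,b)<\lambda+d(r,b)-d(r,a)\qquad\text{for all }r\in R_1(b).
\end{equation}
The right sides are known, and their minimum is the cutoff for $P_\lambda(b)$. By~\eqref{eq:grow} with $\mu=0$, every shortest path from a vertex of $P_{\gamma/2}(s)$ to $s$ lies in $P_{\gamma/2}(s)$. Observation~\ref{obs:search}(a,b) now gives the first sentence of the lemma.

The condition $b\in Q(a)$ consists of~\eqref{eq:cutone} with $\lambda=\gamma/4$, together with
\begin{equation}\label{eq:cuttwo}
d(a,b)<\gamma/4+d(a,s)-d(b,s)\qquad\text{for all }s\in R_2(a).
\end{equation}
Let $s\in R_2(a)$, and let $\gamma'\ge\gamma$ be the estimate at the time $s$ was added. Then $d(a,s)$ is stored and $a\in P_{\gamma'/4}(s)$. If $b\in Q(a)$, then $\Delta(a,b,s)<\gamma'/4$, so $b\in P_{\gamma'/2}(s)$ by~\eqref{eq:grow}, and $d(b,s)$ is stored too. Hence if some $d(b,s)$ in~\eqref{eq:cuttwo} is missing, then $b\notin Q(a)$ and we set the cutoff at $b$ to $-\infty$. Otherwise the cutoff is the minimum of the right sides of~\eqref{eq:cutone} and~\eqref{eq:cuttwo}.

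Lines~\ref{line:one} and~\ref{line:two} compare a distance just computed, $d(r,b)$ or $d(a,s)$, with one of these cutoffs.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
An iteration that searches from $v$ ends with $\gamma\le g(v)$ in Phase I, with $\gamma\le2g(v)$ in Phase II, and with $\gamma\le4g(v)$ in Phase III.
\end{lemma}
\begin{proof}
By~\eqref{eq:swap}, both $\Delta(r,a,b)$ and $\Delta(a,b,s)$ are at most $d(a\lr b)$. So $P_{\gamma/2}(v)$ contains every $x$ with $d(v\lr x)<\gamma/2$, and $Q(v)$ contains every $x$ with $d(v\lr x)<\gamma/4$. In each phase, therefore, either the claimed inequality holds before the search, or the search returns $g(v)$ by Observation~\ref{obs:search}(c).
\end{proof}

\subsection{Running time}

\begin{lemma}[Shrinking regions]\label{lem:shrink}
Fix $v\in V$, and observe the following sets between iterations.
\begin{enumerate}
\item[(a)] In Phase I, $P_{\gamma/2}(v)\setminus R_1(v)$ is an elimination process with $|R_1(v)|$ hits.
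\item[(b)] In Phase II, for any outcome of Phase I, $Q(v)\setminus R_2(v)$ is an elimination process with $|R_2(v)|$ hits.
\end{enumerate}
\end{lemma}
\begin{proof}
A drawn vertex becomes a new member of the sample set of $v$ exactly when it is a hit. For (b), note here that $s\in Q(v)$ implies $v\in P_{\gamma/2}(s)$, so the search from $s$ scans $v$. In particular, a hit removes itself. Now let $x\ne y$ be two elements of the current set.

(a) By~\eqref{eq:swap} we may name them so that $\Delta(x,y,v)\ge d(x\lr y)/2\ge g(x)/2$. Drawing $x$ puts it in $R_1(v)$ and, by Lemma~\ref{lem:approx}, leaves $\gamma/2\le g(x)/2$. This removes $y$.

(b) By~\eqref{eq:swap} we may name them so that $\Delta(v,y,x)\ge d(x\lr y)/2\ge g(x)/2$. Drawing $x$ puts it in $R_2(v)$ and, by Lemma~\ref{lem:approx}, leaves $\gamma/4\le g(x)/2$. This removes $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
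The output is at least $g$ by Observation~\ref{obs:search}(a). It is at most $4g$ by Lemma~\ref{lem:approx}, since Phase III searches from every vertex.

Let $L=\lceil10\log_2n\rceil$. By Lemmas~\ref{lem:shrink} and~\ref{lem:elim}(ii), the probability that any of the $2n$ sample sets grows larger than $L$ is at most $2n\cdot n^2\cdot2^{-L}\le2n^{-7}$. Every run takes $\tO(mn^2)$ time, so this event contributes $\tO(m)$ to the expected time. Outside this event, Lemma~\ref{lem:implement} and the degree bound give a cost of $\tO(m/n)$ per scanned vertex.

Let $A(v)$ be the set $P_{\gamma/2}(v)\setminus R_1(v)$ at the end of Phase I, and let $B(v)$ be the set $Q(v)\setminus R_2(v)$ at the end of Phase II. By Lemmas~\ref{lem:shrink} and~\ref{lem:elim}(i),
\[
\E|A(v)|\le2n^{2/3}\qquad\text{and}\qquad\E|B(v)|\le2n^{1/3}.
\]
Outside the event above, a search from $v$ scans at most $|A(v)|+L+1$ vertices in Phase II and at most $|B(v)|+L+1$ in Phase III. The draws of Phase II are independent of the sets $A(v)$. The expected time is therefore
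\[
\tO(m/n)\cdot\Big(n^{1/3}\cdot n\;+\;n^{2/3}\cdot n^{2/3}\;+\;n\cdot n^{1/3}\Big)=\tO(mn^{1/3}).\qedhere
\]
\end{proof}

\section{Conclusion}

Two questions remain beyond the reach of these arguments.
\begin{enumerate}
\item Does a fourth phase give an $8$-approximation of the girth in $\tO(mn^{1/4})$ time? This is the next case of a generalization discussed in~\cite{HJVX24}. We lack an analogue of~\eqref{eq:grow} for $Q(a)$, because its test at $b$ uses the set $R_1(b)$, which changes along a path.
\item Is a factor below $4$ possible in $\tO(mn^{1/3})$ time? Our proof loses one factor $2$ in~\eqref{eq:swap} and another by taking $\lambda=\mu$ in~\eqref{eq:grow}.
\end{enumerate}

\end{document}
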